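\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{examplei}[theoremi]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\MM}{\mathsf{M}}
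\newcommand{\KK}{\mathsf{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\iso}{\cong}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\gp}{\mathsf{gp}}
\DeclareMathOperator{\st}{\mathsf{st}}
\DeclareMathOperator{\udim}{\underline{\dim}}
\numberwithin{equation}{section}

\begin{document}
\title[A stable Jordan-H\"older theorem]{A stable Jordan-H\"older theorem \\ and Grothendieck monoids of torsion-free classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Jordan-H\"older theorem often fails in a torsion-free class, but we show that it always holds up to multiples. To each object $X$ of a torsion-free class $\cF$ in a length category we attach a canonical multiset of bricks, its stable factors. We prove that $X$ and $Y$ have the same stable factors if and only if $n[X]=n[Y]$ in the Grothendieck monoid $\MM(\cF)$ for some $n\geq 1$. If $\cF$ is a functorially finite torsion-free class over a finite-dimensional algebra, then only finitely many bricks occur, a single multiplier $N$ works for all objects, and $N\cdot\MM(\cF)$ is finitely generated. The multiplier cannot be removed: we give such a class in which the equality $[X]=[Y]$ is undecidable. We also show that every finitely generated reduced monoid is a quotient of some $\MM(\cF)$ by a face. These results answer several questions of Enomoto.
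\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The Jordan-H\"older theorem does more than attach composition factors to a module. It also says that an additive invariant can see nothing else.
\begin{theorem*}[Jordan-H\"older]
Two objects of an abelian length category have the same composition factors if and only if every additive invariant takes the same value on them.
\end{theorem*}
For an exact category $\cE$, the universal additive invariant is the class $[X]$ in the \emph{Grothendieck monoid} $\MM(\cE)$ of Berenstein and Greenstein \cite{bg}. Enomoto \cite{en} proved that $\cE$ has the Jordan-H\"older property (JHP) exactly when $\MM(\cE)$ is free. He showed that (JHP) already fails for torsion-free classes over quivers of type A, and that over the Kronecker quiver the monoid can be neither cancellative nor finitely generated. The most general problem which he posed on torsion-free classes is to compute $\MM(\cF)$ for a functorially finite torsion-free class $\cF$ \cite[Problem 9.3]{en}.

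In this paper we find a substitute for the Jordan-H\"older theorem which holds in \emph{every} torsion-free class. It solves this problem up to a bounded multiple, and we show that no algorithm can do better. The following example suggests where to look.

\begin{examplei}[c.f. Example \ref{kronecker}]\label{introex}
Consider the Kronecker quiver $1 \leftleftarrows 2$ and its regular modules $R_x$ of dimension vector $(1,1)$, where $x\in\mathbb{P}^1(k)$. Let $\cF_1$ consist of the modules with no summand $S_2$, and $\cF_2$ of those with no preinjective summand. In both torsion-free classes the $R_x$ are simple objects, and their classes are pairwise distinct.

In $\MM(\cF_2)$ these classes generate a free monoid. In $\cF_1$, on the other hand, the non-split self-extension of $R_x$ is also an extension of the injective module $I_1$ by $S_1$. Hence
\[
2[R_x]=[S_1]+[I_1]=2[R_y] \qquad \text{in $\MM(\cF_1)$ for all $x,y$.}
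\]
Thus a multiple of $R_x$ splits off the submodule $S_1$ in $\cF_1$, although $R_x$ itself does not.
\end{examplei}

We therefore allow all those subobjects which can be split off from a multiple. For $X\in\cF$ put
\[
\la X\ra:=\{\,Y\in\cF \mid [Y]+[Z]=n[X] \text{ for some $Z\in\cF$ and $n\geq 1$}\,\}.
\]
A \emph{stable series} of $X$ is a maximal chain of subobjects of $X$ which belong to $\la X\ra$. Its factors need not lie in $\cF$. In Example \ref{introex}, the module $R_x$ has the factors $S_1,S_2$ in $\cF_1$, and the single factor $R_x$ in $\cF_2$.

\begin{theoremi}[= Theorems \ref{unique} and \ref{main}]\label{thmB}
Let $\cF$ be a torsion-free class in an abelian length category.
\begin{enumerate}
\item All stable series of $X\in\cF$ have the same multiset $\st(X)$ of factors. These \emph{stable factors} are bricks, and non-isomorphic ones are Hom-orthogonal.
\item For $X,Y\in\cF$, we have $\st(X)=\st(Y)$ if and only if $n[X]=n[Y]$ holds in $\MM(\cF)$ for some $n\geq1$, if and only if this holds for all large $n$.
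\end{enumerate}
\end{theoremi}
Both the usual composition factors and King's stable factors of a semistable module are special cases (Example \ref{stex}).

The classes which occur in $\tau$-tilting theory are the functorially finite ones. Such a class can have families of simple objects of arbitrary dimension. Nevertheless, its stable theory is finite.

\begin{theoremi}[= Theorems \ref{finiteserre} and \ref{uniform}]\label{thmC}
Let $\cF$ be a functorially finite torsion-free class over a finite-dimensional algebra.
\begin{enumerate}
\item $\cF$ has only finitely many Serre subcategories, and only finitely many bricks occur as stable factors of objects of $\cF$.
\item There is an integer $N\geq1$ such that, for all $X,Y\in\cF$,
\[
\st(X)=\st(Y)\iff N[X]=N[Y].
\]
Moreover, the monoid $N\cdot\MM(\cF)$ is finitely generated.
\end{enumerate}
\end{theoremi}

Next, we determine how much complexity these theorems leave room for. Our tool is an explicit quadratic presentation of $\MM(\cF)$ for a family of hereditary torsion-free classes (Theorem \ref{presentation}). It shows first that the information lost under multiplication by $N$ cannot be computed.

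\begin{theoremi}[= Theorem \ref{undecidable}]\label{thmD}
There is a functorially finite torsion-free class $\cF$ over a finite-dimensional $\Q$-algebra for which no algorithm decides whether two given modules have the same class in $\MM(\cF)$. This remains true for pairs of modules with $2[X]=2[Y]$.
\end{theoremi}

It also shows that finitely generated Grothendieck monoids are locally arbitrary. In particular, the monoid $\udim\cF$ of dimension vectors need not be normal, which answers the first question in \cite[Problem 9.5]{en} in the negative.

\begin{theoremi}[= Theorem \ref{universal}, Corollary \ref{toric}]\label{thmE}
For every finitely generated reduced monoid $M$, there are a functorially finite torsion-free class $\cF$ with finitely many simple objects and a face $\Phi$ of $\MM(\cF)$ with $\MM(\cF)/\Phi\iso M$. If $M$ is an affine monoid, then $M\times\Z^r$ is a localization of $\udim\cF$ for some $r$.
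\end{theoremi}

Finally, we give a cotilting module $U$ such that ${}^\perp U$ has six indecomposable objects and $\MM({}^\perp U)$ is not cancellative (Theorem \ref{cotilting}). This answers the cotilting form of \cite[Problem 9.2]{en}.

\subsection*{Relation to other works}
We indicate which of our ingredients are known.
\begin{itemize}
\item In \cite{en}, the cancellative quotient of $\MM(\cF)$ was identified with $\udim\cF$ and shown to be finitely generated when $\cF$ is functorially finite. Stable factors are a finer invariant: they give the largest \emph{separative} quotient (Remark \ref{separative}).
\item Serre subcategories correspond to faces of the Grothendieck monoid by \cite{saito}. Quotients of Grothendieck monoids were studied in \cite{es}. Lemma \ref{face} is a part of that correspondence.
\item Enomoto and Sakai \cite{esak} proved that a subcategory closed under images, cokernels and extensions is a torsion class in a wide subcategory. Proposition \ref{abelian} is a variant of the dual statement, and we include a direct proof.
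\item The passage from $x+z=y+z$ to $nx=ny$ in Lemma \ref{absorb} is standard in the theory of commutative semigroups, see \cite{gri}.
\item Semibricks were used in \cite{wwzz} to study when a torsion-free class has (JHP). We make no such assumption. Finiteness results for filtrations of a fixed module by torsion submodules, related to one step of Theorem \ref{finiteserre}, are the subject of \cite{enchain}.
\end{itemize}

\subsection*{Organization}
Part 1 works in an arbitrary length category. In Section 2 we attach an abelian category to each Serre subcategory of $\cF$, and in Section 3 we prove Theorem \ref{thmB}.
Part 2 concerns finite-dimensional algebras. Section 4 proves Theorem \ref{thmC}, Section 5 gives the quadratic presentation, and Section 6 proves Theorem \ref{thmE}. Section 7 contains Theorem \ref{thmD} and the cotilting example, and Section 8 lists what remains open. Appendix A contains the facts on monoids which we use.

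\subsection*{Conventions and notation}
Categories are skeletally small, and subcategories are full and closed under isomorphisms. Monoids are commutative and written additively. We write $x\leq y$ if $y=x+z$ for some $z$. Algebras are finite-dimensional over a field $k$, and modules are finite-dimensional right modules.

A \emph{torsion-free class} $\cF$ in an abelian length category $\cA$ is a subcategory closed under subobjects and extensions. Its \emph{conflations} are the short exact sequences of $\cA$ with all terms in $\cF$. Subobjects, kernels and cokernels are taken in $\cA$. A subobject $Y$ of $X\in\cF$ is \emph{admissible} if $X/Y\in\cF$. A non-zero object of $\cF$ is \emph{simple} if it has no admissible subobjects other than $0$ and itself.

The monoid $\MM(\cF)$ is generated by the isomorphism classes $[X]$, subject to $[0]=0$ and $[Y]=[X]+[Z]$ for every conflation $0\to X\to Y\to Z\to0$. By induction on length, it is generated by the classes of simple objects. A \emph{brick} is an object whose endomorphism ring is a division ring. All results have dual versions for torsion classes.

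\part{General theory}
Throughout this part, $\cF$ is a torsion-free class in an abelian length category $\cA$.

\section{Serre subcategories of torsion-free classes}
\subsection{Basic properties}
A subcategory $\cS$ of $\cF$ containing $0$ is \emph{Serre} if the middle term of a conflation belongs to $\cS$ exactly when both end terms do. For a monoid $G$, let $G\cup\{\infty\}$ be the monoid obtained by adjoining an absorbing element.

\begin{lemma}\label{face}
The following hold.
\begin{enumerate}
\item Let $\cS$ be Serre, and let $\varphi$ be an invariant of objects of $\cS$ with values in a monoid $G$, such that $\varphi(0)=0$ and $\varphi$ is additive on conflations. Extending $\varphi$ by $\infty$ outside $\cS$ gives a homomorphism $\MM(\cF)\to G\cup\{\infty\}$.
\item For $X\in\cF$, the subcategory $\la X\ra=\{Y\in\cF\mid [Y]\leq n[X]\text{ for some }n\geq1\}$ is the smallest Serre subcategory containing $X$.
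\end{enumerate}
\end{lemma}
\begin{proof}
(1) Either all terms of a conflation lie in $\cS$, or the middle term and at least one end term lie outside $\cS$. In both cases the extended invariant is additive.

(2) It is immediate that $\la X\ra$ is Serre. Let $\cS$ be a Serre subcategory containing $X$, and apply (1) with $G=0$. Then $n[X]$ is sent to $0$, and hence so is every $[Y]\leq n[X]$. This means that $Y\in\cS$.
\end{proof}

In the rest of this section, we fix a Serre subcategory $\cS$ of $\cF$.

\begin{lemma}\label{kerim}
Let $f\colon X\to Y$ be a morphism in $\cF$. Then $[\im f]\leq[X]$. If $X\in\cS$, then $\Ker f$ and $\im f$ belong to $\cS$.
\end{lemma}
\begin{proof}
Both $\Ker f$ and $\im f$ are subobjects of objects of $\cF$. Thus $0\to\Ker f\to X\to\im f\to0$ is a conflation.
\end{proof}

\begin{lemma}\label{trace}
Every $Y\in\cF$ has a largest subobject $t_\cS Y$ which belongs to $\cS$, and $\Hom(Z,Y/t_\cS Y)=0$ holds for all $Z\in\cS$.
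\end{lemma}
\begin{proof}
The sum of two subobjects in $\cS$ is an image of their direct sum, so it lies in $\cS$ by Lemma \ref{kerim}. As $Y$ has finite length, $t_\cS Y$ exists.

Take $g\colon Z\to Y/t_\cS Y$ with $Z\in\cS$, and let $E$ be the pullback of $g$ and $Y\to Y/t_\cS Y$. Then $E$ is an extension of $Z$ by $t_\cS Y$, so $E\in\cS$. By Lemma \ref{kerim}, the image of $E\to Y$ is contained in $t_\cS Y$. Since $E\to Z$ is surjective, we obtain $g=0$.
\end{proof}

\subsection{The abelian category of a Serre subcategory}
\begin{definition}
We denote by $\cW(\cS)$ the subcategory of $\cA$ consisting of the quotients $C/A$ with $A\subset C$ and $A,C\in\cS$.
\end{definition}

\begin{proposition}\label{abelian}
The following hold.
\begin{enumerate}
\item $\cW(\cS)$ is closed under finite direct sums, kernels and cokernels in $\cA$. Thus it is an abelian length category, and its inclusion into $\cA$ is exact.
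\item If $Y\in\cF$ has a finite filtration with all factors in $\cW(\cS)$, then $Y\in\cS$.
\item The subobjects of $X\in\cS$ in the category $\cW(\cS)$ are precisely the subobjects of $X$ in $\cA$ which belong to $\cS$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Direct sums are clear. First, take a morphism $g\colon Z\to C/A$ with $Z,A,C\in\cS$. The pullback $E$ of $g$ and $C\to C/A$ is an extension of $Z$ by $A$, so $E\in\cS$. Let $q\colon E\to C$ be the projection. Then $\Ker g\iso\Ker q$ and $\Coker g\iso C/\im q$. By Lemma \ref{kerim}, we have $\Ker g\in\cS$ and $\Coker g\in\cW(\cS)$.

Now take $\bar g\colon Z/Z'\to C/A$ with $Z,Z'\in\cS$, and let $g$ be its composite with $Z\to Z/Z'$. Then $\Ker\bar g=(\Ker g)/Z'$ and $\Coker\bar g=\Coker g$ belong to $\cW(\cS)$.

(2) Suppose that $Y\neq t_\cS Y$, and consider the first term of the filtration which is not contained in $t_\cS Y$. The corresponding factor has a non-zero map to $Y/t_\cS Y$. This factor is a quotient of an object of $\cS$, which contradicts Lemma \ref{trace}.

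(3) By (1), the subobjects in question are the subobjects of $X$ in $\cA$ which lie in $\cW(\cS)$. They lie in $\cF$, hence in $\cS$ by (2). The converse holds because $\cS\subset\cW(\cS)$.
\end{proof}

\section{The stable Jordan-H\"older theorem}
\subsection{Stable series}
\begin{definition}
A \emph{stable series} of $X\in\cF$ is a chain
\[
0=X_0\subsetneq X_1\subsetneq\cdots\subsetneq X_m=X
\]
of subobjects in $\la X\ra$ which cannot be refined by a further subobject in $\la X\ra$.
\end{definition}

\begin{theorem}\label{unique}
All stable series of $X\in\cF$ have the same factors $X_j/X_{j-1}$, counted with multiplicity. These factors are bricks, and there is no non-zero morphism between two non-isomorphic ones.
\end{theorem}
\begin{proof}
By Proposition \ref{abelian} (3), the stable series of $X$ are its composition series in the abelian length category $\cW(\la X\ra)$. This is a full subcategory of $\cA$, so the assertions follow from the Jordan-H\"older theorem and Schur's lemma in it.
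\end{proof}
We call these factors the \emph{stable factors} of $X$, and denote their multiset by $\st(X)$.

\subsection{Stable factors and the Grothendieck monoid}
For each Serre subcategory $\cS$ and each simple object $B$ of $\cW(\cS)$, we fix once and for all an exact sequence
\begin{equation}\label{pres}
0\to A_{\cS,B}\to C_{\cS,B}\to B\to0 \qquad\text{with } A_{\cS,B},\,C_{\cS,B}\in\cS.
\end{equation}

\begin{lemma}\label{schanuel}
Let $X\in\cS$ have the composition factors $B_1,\dots,B_m$ in $\cW(\cS)$. Then
\[
[X]+\sum_{j=1}^m[A_{\cS,B_j}]=\sum_{j=1}^m[C_{\cS,B_j}] \qquad\text{in }\MM(\cF).
\]
\end{lemma}
\begin{proof}
Take a composition series $(X_j)$ in $\cW(\cS)$ with $X_j/X_{j-1}\iso B_j$. All $X_j$ belong to $\cS$. The pullback of $X_j\to B_j$ and $C_{\cS,B_j}\to B_j$ is an extension of $X_j$ by $A_{\cS,B_j}$, and also an extension of $C_{\cS,B_j}$ by $X_{j-1}$. Hence
\[
[X_j]+[A_{\cS,B_j}]=[X_{j-1}]+[C_{\cS,B_j}],
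\]
and the formula follows by induction on $j$.
\end{proof}

\begin{theorem}\label{main}
For $X,Y\in\cF$, the following are equivalent:
\begin{enumerate}
\item $\st(X)=\st(Y)$.
\item $n[X]=n[Y]$ holds in $\MM(\cF)$ for all sufficiently large $n$.
\item $n[X]=n[Y]$ holds in $\MM(\cF)$ for some $n\geq1$.
\end{enumerate}
In this case, $\la X\ra=\la Y\ra$ holds.
\end{theorem}
\begin{proof}
(1) $\Rightarrow$ (2):
The stable series of $Y$ is a filtration with factors in $\cW(\la X\ra)$. Thus $Y\in\la X\ra$ by Proposition \ref{abelian} (2). By symmetry, $\la X\ra=\la Y\ra=:\cS$. Let $B_1,\dots,B_m$ be the common stable factors, and put $A:=\bigoplus_jA_{\cS,B_j}$. Lemma \ref{schanuel} gives
\begin{equation}\label{cancelA}
[X]+[A]=[Y]+[A].
\end{equation}
Since $A\in\cS$, there is some $p\geq1$ with $[A]\leq p[X]$ and $[A]\leq p[Y]$. Then Lemma \ref{absorb} shows $n[X]=n[Y]$ for all $n\geq2p$.

(2) $\Rightarrow$ (3): This is trivial.

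(3) $\Rightarrow$ (1):
We have $\la X\ra=\la Y\ra=:\cS$ by definition. Conflations in $\cS$ are exact in $\cW(\cS)$. Hence Lemma \ref{face} (1) gives a homomorphism $\MM(\cF)\to\KK_0(\cW(\cS))\cup\{\infty\}$, and we obtain $n[X]=n[Y]$ in $\KK_0(\cW(\cS))$. This group is free on the simple objects of $\cW(\cS)$, so $\st(X)=\st(Y)$.
\end{proof}

\begin{example}\label{stex}
We describe the stable factors in some situations.
\begin{enumerate}
\item If $\cF=\cA$, or if $\la X\ra=\cF$, then $\la X\ra$ is closed under subobjects. Thus $\st(X)$ consists of the composition factors of $X$ in $\cA$.
\item Let $\theta\colon\KK_0(\cA)\to\mathbb{R}$ be a homomorphism, and let $\cF$ consist of the objects all of whose subobjects satisfy $\theta\leq0$. The \emph{$\theta$-semistable} objects are the $X\in\cF$ with $\theta(X)=0$, and they form a Serre subcategory. For such an $X$, every subobject with $\theta=0$ is admissible. Hence the subobjects in $\la X\ra$ are exactly the semistable ones, and $\st(X)$ consists of the $\theta$-stable factors in the sense of King \cite{king}. Here equality of stable factors is S-equivalence.
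\item Take the quiver $1\to2\leftarrow3$ and $\cF=\add\{S_2,P_1,P_3,I_2\}$, where (JHP) fails by \cite{en}. We have $\la P_1\ra=\add P_1$, so $\st(P_1)=\{P_1\}$, and similarly $\st(P_3)=\{P_3\}$. The conflation $0\to S_2\to P_1\oplus P_3\to I_2\to0$ shows $\la P_1\oplus P_3\ra=\cF$. Hence $\st(P_1\oplus P_3)=\{S_1,S_2,S_2,S_3\}$.
\end{enumerate}
\end{example}

\begin{remark}\label{separative}
By Theorem \ref{main}, the multisets $\st(X)$ form a quotient monoid of $\MM(\cF)$. To add $\st(X)$ and $\st(Y)$, one takes their union and decomposes each brick further in $\cW(\la X\oplus Y\ra)$.

Recall that a monoid is \emph{separative} if $2x=x+y=2y$ implies $x=y$. Our quotient is separative by Theorem \ref{main}. Conversely, in a separative monoid, $nx=ny$ for all large $n$ implies $x=y$ \cite{gri}. Thus stable factors give the largest separative quotient of $\MM(\cF)$.
\end{remark}

\part{Applications to finite-dimensional algebras}

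\section{Functorially finite torsion-free classes}
In this section, $\Lambda$ is a finite-dimensional algebra and $\cF\neq0$ is a functorially finite torsion-free class of $\md\Lambda$. Such a class has an \emph{injective cogenerator} $U$, see \cite[Proposition 5.12, Example 5.13 (3)]{en}. This means that $U\in\cF$, that $\Ext^1_\Lambda(\cF,U)=0$, and that each $Z\in\cF$ is an admissible subobject of some $U^m$. We put
\[
d:=\dim_kU,\qquad h(Z):=\dim_k\Hom_\Lambda(Z,U).
\]
The kernel of a morphism in $\cF$ is admissible, so a simple object $Y$ of $\cF$ embeds in $U$. In particular,
\begin{equation}\label{simplebound}
\dim_kY\leq d \quad\text{and}\quad h(Y)\leq d^2\qquad\text{for every simple object $Y$ of $\cF$.}
\end{equation}

\subsection{Finiteness of Serre subcategories}
For a submodule $K\subset U$, we consider the subcategory
\[
\cC_K:=\{\,Z\in\cF\mid \text{every morphism $Z\to U$ has its image in $K$}\,\}.
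\]

\begin{lemma}\label{CK}
The following hold.
\begin{enumerate}
\item If the middle term of a conflation lies in $\cC_K$, then so do both end terms.
\item Every $Z\in\cC_K$ is an admissible subobject of $K^{h(Z)}$. In particular, $[Z]\leq h(Z)[K]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) This is clear for the quotient. A morphism from the subobject to $U$ extends to the middle term, because $\Ext^1_\Lambda(\cF,U)=0$.

(2) Let $u\colon Z\to U^{h}$ be given by a basis of $\Hom_\Lambda(Z,U)$, where $h=h(Z)$. An admissible embedding $v\colon Z\to U^m$ factors through $u$, so $u$ is injective. The cokernel of $(u,v)\colon Z\to U^h\oplus U^m$ is isomorphic to $\Coker u\oplus U^m$, and it is also an extension of $\Coker v$ by $U^h$. Hence $\Coker u\in\cF$. Now $u(Z)\subset K^h$, and $K^h/u(Z)$ is a submodule of $\Coker u$, so it lies in $\cF$.
\end{proof}

\begin{theorem}\label{finiteserre}
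The following hold.
\begin{enumerate}
\item The assignment $\cS\mapsto t_\cS U$ is an injection from the set of Serre subcategories of $\cF$ to the set of submodules $K\subset U$ with $\Hom_\Lambda(K,U/K)=0$. Both sets are finite.
\item Up to isomorphism, only finitely many bricks occur as stable factors of objects of $\cF$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Put $K:=t_\cS U$. Lemma \ref{trace} gives $K\in\cS$ and $\Hom_\Lambda(K,U/K)=0$. By Lemma \ref{kerim}, we have $\cS\subset\cC_K$, so Lemma \ref{CK} (2) shows $\cS=\la K\ra$. This proves the injectivity.

The submodules of $U$ are the $k$-points of a projective $k$-scheme, the submodule Grassmannian. Its tangent space at $K$ is $\Hom_\Lambda(K,U/K)$, see \cite[Section 3]{sch}. A point with zero tangent space is isolated, and a noetherian scheme has only finitely many isolated points.

(2) Every object of $\cW(\cS)$ is a quotient of an object of $\cS$, and the latter embeds in a power of $K=t_\cS U$. Hence every simple object of $\cW(\cS)$ is a composition factor of $K$ in $\cW(\cS)$. The assertion now follows from (1).
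\end{proof}

\subsection{A uniform multiplier}
By definition, each $Z\in\la X\ra$ satisfies $[Z]\leq n[X]$ for some $n$. The key point is that $n$ can be chosen independently of $X$.

\begin{proposition}\label{bound}
Put $c:=d(1+d^2)^d$. For every $X\in\cF$ and every $Z\in\la X\ra$, we have
\[
[Z]\leq c\,h(Z)\,[X].
\]
\end{proposition}
\begin{proof}
We construct a chain $K_0\subsetneq K_1\subsetneq\cdots$ of submodules of $U$. Let $K_0$ be the sum of the images of all morphisms $X\to U$. Since $\dim_kU=d$, it is the image of a morphism $X^d\to U$. Hence $[K_0]\leq d[X]$ by Lemma \ref{kerim}, and $X\in\cC_{K_0}$.

Suppose that $K_i$ is given, and that there is a non-zero morphism $g\colon Y\to U/K_i$ from a simple object $Y$ of $\cF$ lying in $\cC_{K_i}$. Let $E$ be the pullback of $g$ and $U\to U/K_i$, and let $K_{i+1}\supsetneq K_i$ be the image of $E\to U$. As $E$ is an extension of $Y$ by $K_i$, Lemma \ref{CK} (2) and (\ref{simplebound}) give
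\[
[K_{i+1}]\leq[E]=[K_i]+[Y]\leq(1+d^2)[K_i].
\]
The construction stops after at most $d$ steps. We arrive at a submodule $K\supset K_0$ with $[K]\leq c[X]$, such that $\Hom_\Lambda(Y,U/K)=0$ for every simple object $Y$ of $\cF$ in $\cC_K$.

{\bf (Claim)}: \emph{$\cC_K$ is a Serre subcategory of $\cF$.}

By Lemma \ref{CK} (1), every object of $\cC_K$ has a filtration whose factors are simple objects of $\cF$ lying in $\cC_K$. Hence $\Hom_\Lambda(\cC_K,U/K)=0$. Take a conflation $0\to Y'\to Y\to Y''\to0$ with $Y',Y''\in\cC_K$, and a morphism $Y\to U$. Its composite with $U\to U/K$ vanishes on $Y'$. Thus the composite factors through $Y''$, and so it is zero. Therefore $Y\in\cC_K$, which together with Lemma \ref{CK} (1) proves the claim.

Since $X\in\cC_K$, the claim gives $\la X\ra\subset\cC_K$. For $Z\in\la X\ra$ we conclude that $[Z]\leq h(Z)[K]\leq c\,h(Z)[X]$.
\end{proof}

\begin{theorem}\label{uniform}
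There is an integer $N\geq1$ with the following properties.
\begin{enumerate}
\item For $X,Y\in\cF$, we have $\st(X)=\st(Y)$ if and only if $N[X]=N[Y]$.
\item The monoid $N\cdot\MM(\cF)$ is finitely generated.
\end{enumerate}
\end{theorem}
\begin{proof}
We first treat simple objects. By Theorem \ref{finiteserre}, there are only finitely many sequences (\ref{pres}). Choose $h_0\geq1$ with $h(A_{\cS,B})\leq h_0$ for all of them, and put $p:=c\,d\,h_0$.

Let $X$ and $Y$ be simple objects with $\st(X)=\st(Y)$. They have at most $d$ stable factors by (\ref{simplebound}). Thus the object $A\in\la X\ra=\la Y\ra$ in (\ref{cancelA}) satisfies $h(A)\leq d\,h_0$. Proposition \ref{bound} gives $[A]\leq p[X]$ and $[A]\leq p[Y]$, so Lemma \ref{absorb} gives $2p[X]=2p[Y]$.

By (\ref{simplebound}) and Theorem \ref{finiteserre} (2), only finitely many multisets $\st(X)$ occur for simple objects $X$. Hence the elements $2p[X]$ with $X$ simple form a finite set. They generate the monoid $M':=2p\cdot\MM(\cF)$, which is therefore finitely generated.

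Apply Lemma \ref{fgroots} to $M'$, let $N'$ be the resulting integer, and put $N:=2pN'$. Then (2) holds. If $X,Y\in\cF$ are arbitrary with $\st(X)=\st(Y)$, then the elements $2p[X]$ and $2p[Y]$ of $M'$ satisfy $n\cdot2p[X]=n\cdot2p[Y]$ for some $n\geq1$ by Theorem \ref{main}. Hence $N[X]=N[Y]$. The converse in (1) is a part of Theorem \ref{main}.
\end{proof}

\section{Computations of Grothendieck monoids}\label{compsec}
In this section, we compute $\MM(\cF)$ exactly for a family of torsion-free classes.

Let $A$ be an algebra and $N_1,\dots,N_m$ be $A$-modules. For a graded vector space $V=\bigoplus_{i=1}^mV_i$, put $V\otimes N:=\bigoplus_iV_i\otimes_kN_i$. Consider the triples $(X,V,\varphi)$ consisting of an $A$-module $X$, a graded vector space $V$ and a morphism $\varphi\colon X\to V\otimes N$. They are the modules over the algebra
\[
\Lambda:=\begin{pmatrix}A&\bigoplus_i\Hom_k(N_i,k)\\0&k^m\end{pmatrix}.
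\]

\begin{definition}
We denote by $\cF(N_1,\dots,N_m)$ the subcategory of $\md\Lambda$ consisting of the triples with $\varphi$ injective. We write its objects as $(K\subset V\otimes N)$.
\end{definition}
This is a torsion-free class by the snake lemma, and the corresponding torsion class is the Serre subcategory $\md A$. It consists of the submodules of direct sums of the modules $(N_i\subset k\otimes N_i)$, so it is functorially finite by \cite[Propositions 4.7, 4.8]{as}. For a submodule $K\subset N_i$, we denote by $[i,K]$ the class of $(K\subset k\otimes N_i)$.

\begin{theorem}\label{presentation}
Put $\cF:=\cF(N_1,\dots,N_m)$.
\begin{enumerate}
\item The simple objects of $\cF$ correspond bijectively to the pairs $(i,K)$ with $K$ a submodule of $N_i$.
\item The monoid $\MM(\cF)$ is presented by the generators $[i,K]$ and the relations
\begin{equation}\label{exchange}
[i,K_2]+[j,L_1]=[i,K_1]+[j,L_2],
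\end{equation}
where $K_1\subset K_2\subset N_i$ and $L_1\subset L_2\subset N_j$ are submodules with $K_2/K_1\iso L_2/L_1$.
\end{enumerate}
\end{theorem}
\begin{proof}
A subobject $(K'\subset V'\otimes N)$ of $(K\subset V\otimes N)$ is admissible if and only if $K/K'\to(V/V')\otimes N$ is injective, that is, $K'=K\cap(V'\otimes N)$. Thus admissible subobjects correspond to graded subspaces of $V$.

(1) It follows that an object is simple exactly when $\dim V=1$. The automorphisms of such a $V$ are scalars, and they fix every submodule of $V\otimes N$.

(2) First, consider an object with $V$ the direct sum of two graded lines, so that it is given by a submodule $K\subset N_i\oplus N_j$. Put $K_1:=K\cap N_i$ and $L_1:=K\cap N_j$, and let $K_2\subset N_i$ and $L_2\subset N_j$ be the projections of $K$. The two lines give two composition series in $\cF$, with the factors $(i,K_1),(j,L_2)$ and $(j,L_1),(i,K_2)$ respectively. Moreover,
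\[
K_2/K_1\iso K/(K_1\oplus L_1)\iso L_2/L_1.
\]
Conversely, every isomorphism $K_2/K_1\iso L_2/L_1$ arises in this way: take for $K$ the preimage of its graph in $K_2\oplus L_2$. Hence (\ref{exchange}) holds in $\MM(\cF)$. Writing $M$ for the monoid with the stated presentation, we obtain a homomorphism $M\to\MM(\cF)$.

The composition series of an object of $\cF$ correspond to the complete flags of graded subspaces of $V$. Any two such flags are connected by a sequence of flags in which consecutive ones differ in a single term. Indeed, if their first terms $V'$ and $V''$ differ, then we pass through two flags starting with $V'\subset V'+V''$ and $V''\subset V'+V''$, and use induction on $\dim V$.

By the first paragraph, changing a single term changes the composition factors by a relation (\ref{exchange}). Hence the sum of the composition factors of an object is a well-defined element of $M$. It is additive on conflations, since composition series of the end terms concatenate to one of the middle term. This gives the inverse homomorphism $\MM(\cF)\to M$.
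\end{proof}

We think of (\ref{exchange}) as \emph{moving} the module $K_2/K_1$ from the top of $K_2$ to the top of $L_1$.

\begin{example}\label{kronecker}
Take $A=k$ and $N_1=k^2$. Then $\Lambda$ is the Kronecker algebra, and $\cF$ is the class $\cF_1$ of Example \ref{introex}. The subspaces of $k^2$ give the simple objects $S_1$, $R_x$ and $I_1$. (The module $I_1$ should be added to the list in \cite[Section 8.3.1]{en}.) Their classes $s$, $r_x$ and $i$ are subject to the relations
\[
s+r_x=s+r_y,\qquad i+r_x=i+r_y,\qquad r_x+r_y=s+i\qquad(x,y\in\mathbb{P}^1(k)).
\]
Thus every element other than the $r_x$ is determined by its dimension vector, and $N=2$ works in Theorem \ref{uniform}.
\end{example}

\section{Universality}
\subsection{Quotients by faces}
We refer to Appendix A for faces and the quotients by them. A quotient of a finitely generated monoid by a face is finitely generated and reduced. We show that for Grothendieck monoids of torsion-free classes there is no other restriction.

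\begin{theorem}\label{universal}
Let $M$ be a finitely generated reduced monoid. Over any field, there are a functorially finite torsion-free class $\cF$ with finitely many simple objects and a face $\Phi$ of $\MM(\cF)$ such that $\MM(\cF)/\Phi\iso M$.
\end{theorem}
\begin{proof}
By Theorem \ref{redei}, the monoid $M$ has a finite presentation with a set $G$ of generators. Introduce two letters $x$ and $\bar x$ for each $x\in G$. We form the word $w_x:=x\bar x$ for each generator $x$, and the word
\[
w_\rho:=a_1\cdots a_p\,\bar b_q\cdots\bar b_1
\]
for each defining relation $\rho\colon a_1+\cdots+a_p=b_1+\cdots+b_q$. We regard these words as distinct, even if two of them have the same letters.

Take the quiver whose vertices are the letters, with a separate arrow for each pair of adjacent positions in each word, directed from the later letter to the earlier one. Let $A$ be its path algebra modulo all paths of some sufficiently large length. A word $w$ of length $\ell$ defines a uniserial $A$-module $N_w$. It has a basis $e_1,\dots,e_\ell$ with $e_s$ at the $s$-th letter of $w$. The arrow belonging to the positions $s,s+1$ of $w$ sends $e_{s+1}$ to $e_s$, and all other actions of arrows on basis vectors are zero.

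Let $\cF$ be the class of Section \ref{compsec} for the modules $N_w$. It has finitely many simple objects, with classes $[w,s]$ given by the submodules of length $s$ of $N_w$. A subquotient of length at least two determines its word and its position, through the arrows which act non-trivially on it. Hence, by Theorem \ref{presentation}, the only non-trivial defining relations are
\begin{equation}\label{letter}
[w,s]+[w',s'-1]=[w,s-1]+[w',s'],
\end{equation}
where the $s$-th letter of $w$ equals the $s'$-th letter of $w'$.

Define elements of $M$ by $f[w_x,0]=f[w_x,2]=0$, $f[w_x,1]=x$, and
\[
f[w_\rho,s]=a_1+\cdots+a_s\quad(0\leq s\leq p),\qquad f[w_\rho,p+t]=b_1+\cdots+b_{q-t}\quad(0\leq t\leq q).
\]
The two formulas agree at $[w_\rho,p]$ because $\rho$ holds in $M$. If the $s$-th letter of $w$ is $x$, then $f[w,s]=f[w,s-1]+x$. If it is $\bar x$, then $f[w,s-1]=f[w,s]+x$. In both cases $f$ respects (\ref{letter}), so it defines a homomorphism $f\colon\MM(\cF)\to M$. Since $M$ is reduced, $\Phi:=f^{-1}(0)$ is a face, and $f$ induces $\bar f\colon\MM(\cF)/\Phi\to M$.

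It remains to construct the inverse. For each word $w$ of length $\ell$, the elements $[w,0]$ and $[w,\ell]$ lie in $\Phi$. Put $g_x:=[w_x,1]$. Taking $w'=w_x$ in (\ref{letter}), we obtain the following equalities in $\MM(\cF)/\Phi$:
\begin{align*}
[w,s]&=[w,s-1]+g_x&&\text{if the $s$-th letter of $w$ is $x$,}\\
[w,s-1]&=[w,s]+g_x&&\text{if the $s$-th letter of $w$ is $\bar x$.}
\end{align*}
Reading $w_\rho$ from both ends, we see that each $[w_\rho,s]$ is a sum of elements $g_x$, and that
\[
g_{a_1}+\cdots+g_{a_p}=[w_\rho,p]=g_{b_1}+\cdots+g_{b_q}.
\]
Thus $x\mapsto g_x$ defines a surjective homomorphism $g\colon M\to\MM(\cF)/\Phi$. Since $\bar fg$ is the identity, $g$ is an isomorphism.
\end{proof}

\subsection{Monoids of dimension vectors}
By an \emph{affine monoid} we mean a finitely generated submonoid of some $\N^n$. It is \emph{normal} if it contains every element of its group completion which has a positive multiple in it.

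\begin{corollary}\label{toric}
Let $M$ be an affine monoid. There are a functorially finite torsion-free class $\cF$ and a face $\Psi$ of $\udim\cF$ such that $\udim\cF+\Z\Psi\iso M\times\Z^r$ for some $r$. In particular, $\udim\cF$ need not be normal.
\end{corollary}
\begin{proof}
Take $\cF$, $\Phi$ and $f$ as in the proof of Theorem \ref{universal}. The monoid $D:=\udim\cF$ is the largest cancellative quotient of $\MM(\cF)$ by \cite[Corollary 5.9]{en}. Hence $f$ factors through a surjection $f'\colon D\to M$. The image $\Psi$ of $\Phi$ equals $f'^{-1}(0)$, so it is a face of $D$.

Two elements with the same image under $f$ become equal after adding elements of $\Phi$. Thus the surjection $\gp D\to\gp M$ has kernel $\Z\Psi$, and the preimage of $M$ is $D+\Z\Psi$. This surjection splits because $\gp M$ is free, which gives the isomorphism.

If $D$ is normal, then so are $D+\Z\Psi$ and $M$. The submonoid of $\N$ generated by $2$ and $3$ is not normal.
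\end{proof}

\begin{remark}
Relations in the algebra are essential here. Let $\Lambda$ be the path algebra of an acyclic quiver over an algebraically closed field of characteristic zero. A functorially finite torsion-free class has the form $\cF=\{X\mid\Hom_\Lambda(T,X)=0\}$ with $T$ rigid. Since the orbit of $T$ is dense, $\udim\cF$ consists of the $\beta$ for which the generic dimension $\hom(\udim T,\beta)$ is zero. Schofield's formula \cite[Theorem 5.4]{sch} shows that this dimension is homogeneous in $\beta$. Hence $\udim\cF$ is normal.
\end{remark}

\section{Counter-examples}
\subsection{The word problem is undecidable}
We first encode the orbits of a linear group in a Grothendieck monoid.

\begin{proposition}\label{orbits}
Let $W$ be a finite-dimensional vector space, and $H$ a finitely generated subgroup of $\GL(W)$. There are a functorially finite torsion-free class $\cF$ and modules $X_v\in\cF$ for $0\neq v\in W$, given explicitly in terms of $v$, with the following properties.
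\begin{enumerate}
\item $[X_v]=[X_{v'}]$ holds if and only if the lines $kv$ and $kv'$ lie in the same $H$-orbit.
\item $2[X_v]=2[X_{v'}]$ holds for all $v$ and $v'$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $A$ be the path algebra of the quiver with vertices $0,1,2,3$, which for each $l\in\{1,2,3\}$ has arrows $0\to l$ indexed by a basis of $W^*$. For distinct $i,j\in\{1,2,3\}$ and $\gamma\in H$, we define a representation $N^\gamma_{ij}$. It has $W$ at the vertex $0$, $k$ at the vertices $i$ and $j$, and $0$ at the remaining vertex. The arrow $\lambda\colon0\to i$ acts by $v\mapsto\lambda(v)$, and the arrow $\lambda\colon0\to j$ acts by $v\mapsto\lambda(\gamma v)$.

The submodules of $N^\gamma_{ij}$ are $0$, $S_i$, $S_j$, and the modules $K_{W'}$ which have a subspace $W'\subset W$ at $0$ and $k$ at both $i$ and $j$. We write $K_v$ for $K_{kv}$. Let $C_l(u)$ be the representation with $k$ at $0$ and $l$, on which $\lambda\colon0\to l$ acts by $\lambda(u)$. Then, in $N^\gamma_{ij}$, we have
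\begin{equation}\label{quot}
K_v/S_j\iso C_i(v),\qquad K_v/S_i\iso C_j(\gamma v).
\end{equation}

Choose generators $\gamma_1,\dots,\gamma_r$ of $H$, and let $\cF$ be the class of Section \ref{compsec} for the modules
\[
N^1_{12},\quad N^1_{23},\quad N^{\gamma_1}_{31},\ \dots,\ N^{\gamma_r}_{31}.
\]
A \emph{configuration} is a choice of one submodule in each of these $r+2$ modules, such that the dimension vectors add up to $(1,1,1,1)$. We regard it as a sum of generators of $\MM(\cF)$. Let $X_v$ be the direct sum of the simple objects in the configuration with $K_v\subset N^1_{12}$, $S_3\subset N^1_{23}$ and $0$ elsewhere.

(1) The relations (\ref{exchange}) turn configurations into configurations. Each configuration has exactly one member which is non-zero at the vertex $0$, and this member has the form $K_v$. We claim that the $H$-orbit of $kv$ does not change when a relation is applied.

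Suppose that the members $K_2$ and $L_1$ are replaced by $K_1$ and $L_2$, where $C:=K_2/K_1\iso L_2/L_1$. If $C$ vanishes at $0$, then the member $K_v$ is unchanged. Otherwise, $K_2=K_v\subset N^\gamma_{ij}$ and $L_2=K_{v'}\subset N^{\gamma'}_{i'j'}$ for some $v'$. The two subsets $\{i,j\}$ and $\{i',j'\}$ of $\{1,2,3\}$ have a common element $l$. As $K_2$ is non-zero at $l$, the member $L_1$ vanishes at $l$. As $L_2$ is non-zero at $l$, so is $C$. Thus the restriction of $C$ to the vertices $0$ and $l$ is $C_l(u)$ for a unique line $ku$. Computing in $K_2$, this line is $kv$ or $k\gamma v$. Computing in $L_2$, it is $kv'$ or $k\gamma'v'$. This proves the claim, and the ``only if'' part follows from Theorem \ref{presentation}.

For the ``if'' part, it suffices to show $[X_v]=[X_{\gamma v}]$ for $\gamma=\gamma_s$. By (\ref{quot}), each row of the following table arises from the previous one by a relation (\ref{exchange}).
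\[
\begin{array}{c|ccc}
\text{module moved}&N^1_{12}&N^1_{23}&N^{\gamma}_{31}\\ \hline
&K_v&S_3&0\\
C_2(v)&S_1&K_v&0\\
S_1&0&K_v&S_1\\
C_3(v)&0&S_2&K_v\\
S_2&S_2&0&K_v\\
C_1(\gamma v)&K_{\gamma v}&0&S_3\\
S_3&K_{\gamma v}&S_3&0
\end{array}
\]

(2) We may assume that $v$ and $v'$ span a plane $W'$. Inside $N^1_{12}$, both $K_v/K_{\{0\}}$ and $K_{W'}/K_v$ are isomorphic to $S_0$. Hence (\ref{exchange}) gives $2[K_v]=[K_{\{0\}}]+[K_{W'}]$, where we omit the index. The same holds for $v'$.
\end{proof}

\begin{theorem}\label{undecidable}
There are a finite-dimensional $\Q$-algebra $\Lambda$ and a functorially finite torsion-free class $\cF$ of $\md\Lambda$ with the following property. No algorithm decides, for modules $X,Y\in\cF$ given by rational matrices and satisfying $2[X]=2[Y]$, whether $[X]=[Y]$ holds in $\MM(\cF)$.
\end{theorem}
\begin{proof}
Let $F_2$ be the free group of rank two. By Mihailova's theorem \cite{mih}, the group $G:=F_2\times F_2$ has a finitely generated subgroup $H$ whose membership problem is undecidable. Since $F_2$ embeds in $\mathrm{SL}_2(\Z)$, we may regard $G$ as a subgroup of $\GL_4(\Q)$. Let it act by left multiplication on the space $W$ of $4\times4$ matrices.

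The center of $G$ is trivial, so $G$ contains no scalar matrix other than $1$. Hence, for $g\in G$, the lines $\Q g$ and $\Q1$ lie in the same $H$-orbit if and only if $g\in H$. By Proposition \ref{orbits}, this is equivalent to $[X_g]=[X_1]$, while $2[X_g]=2[X_1]$ always holds.
\end{proof}

\subsection{A cotilting class of finite type which is not cancellative}
For a module $U$, let ${}^\perp U$ consist of the modules $X$ with $\Ext^{i}_\Lambda(X,U)=0$ for all $i>0$.

\begin{theorem}\label{cotilting}
Over any field, there are an algebra $\Lambda$ and a cotilting module $U$ such that ${}^\perp U$ has exactly six indecomposable objects and $\MM({}^\perp U)$ is not cancellative.
\end{theorem}
\begin{proof}
Let $\Lambda$ be the algebra with indecomposable projective modules $P_1,\dots,P_4$, the morphisms between which are generated by
\[
\alpha\colon P_1\to P_2,\quad\alpha'\colon P_1\to P_3,\quad\beta\colon P_2\to P_3,\quad\delta\colon P_2\to P_4,\quad\gamma\colon P_3\to P_4,
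\]
subject to $\beta\alpha=0$ and $\delta\alpha+\gamma\alpha'=0$. For $i<j$, the space $\Hom(P_i,P_j)$ is one-dimensional, except that $\Hom(P_2,P_4)$ has the basis $\delta,\gamma\beta$. Applying each $\Hom(P_i,-)$, we see that
\[
0\to P_1\xrightarrow{\left(\begin{smallmatrix}\alpha\\ \alpha'\end{smallmatrix}\right)}P_2\oplus P_3\xrightarrow{\left(\begin{smallmatrix}\beta&0\\ \delta&\gamma\end{smallmatrix}\right)}P_3\oplus P_4
\]
is exact. Let $C$ and $Z$ be the image and the cokernel of the second map. We obtain exact sequences
\begin{equation}\label{two}
0\to P_1\to P_2\oplus P_3\to C\to0,\qquad0\to C\xrightarrow{\iota}P_3\oplus P_4\to Z\to0.
\end{equation}

We have $\Hom(C,P_1)=\Hom(C,P_2)=0$. The space $\Hom(C,P_3)$ is spanned by $(\beta,0)$, and $\Hom(C,P_4)$ by $(\delta,\gamma)$ and $(\gamma\beta,0)$. Hence every morphism from $C$ to a projective module factors through $\iota$. These morphisms are radical, so $C$ has no projective summand. The same is true for $Z$, because $\Hom(Z,\Lambda)=0$. The syzygy of $C$ is $P_1$ and that of $Z$ is $C$, so both modules are indecomposable.

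{\bf (Claim)}: \emph{Among the six modules $P_1,\dots,P_4,C,Z$, the only non-zero groups $\Ext^1$ are $\Ext^1(C,P_1)$ and $\Ext^1(Z,C)$, and these are one-dimensional.}

Every radical morphism from $P_1$ to a projective module factors through $P_1\to P_2\oplus P_3$. Thus $\dim\Ext^1(C,Y)$ is the multiplicity of $S_1$ in the top of $Y$, which settles the groups $\Ext^1(C,-)$. Next, $\Ext^1(Z,Y)$ is $\Hom(C,Y)$ modulo the morphisms factoring through $\iota$, that is, through a projective module. It vanishes for $Y$ projective. It vanishes for $Y=Z$, since $\Ext^1(C,C)=0$ allows us to lift any morphism $C\to Z$ to $P_3\oplus P_4$. For $Y=C$, the first sequence in (\ref{two}) embeds it in $\Ext^1(C,P_1)=k$, and it is non-zero because the second sequence does not split. This proves the claim.

Put $\cE:=\add(\Lambda\oplus C\oplus Z)$. By the claim, an extension between two objects of $\cE$ is given by two matrices over $k$, which can be diagonalized independently. Hence it is a direct sum of a split sequence and copies of the sequences (\ref{two}). In particular, $\cE$ is closed under extensions. It contains $\Lambda$ and is closed under syzygies, so it is resolving. It is contravariantly finite because it has finitely many indecomposables, and $\Lambda$ has finite global dimension. By \cite[Theorem 5.5]{ar}, we have $\cE={}^\perp U$ for a cotilting module $U$.

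Our description of the conflations shows that $\MM(\cE)$ has the generators $p_1,\dots,p_4,c,z$ and the defining relations $p_1+c=p_2+p_3$ and $c+z=p_3+p_4$. Therefore
\[
p_3+(p_1+p_4)=p_1+c+z=p_3+(p_2+z).
\]
Neither relation can be applied to $p_1+p_4$, so $p_1+p_4\neq p_2+z$.
\end{proof}

\section{Problems}
We close with some questions which our methods do not answer.

The first step in the proof of Theorem \ref{uniform} gives an explicit multiplier, but the second relies on R\'edei's theorem.
\begin{problem}
Bound the integer $N$ in Theorem \ref{uniform} in terms of $\dim_kU$.
\end{problem}

The construction of $\cW(\cS)$ uses that kernels of morphisms are admissible, which fails for a general cotilting class.
\begin{problem}
Is there an analogue of stable factors for ${}^\perp U$, where $U$ is a cotilting module of injective dimension at least two?
\end{problem}

By Theorem \ref{uniform}, the monoid $\MM(\cF)$ is finitely generated up to a multiple over every algebra. We do not know which algebras need no multiple.
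\begin{problem}
Suppose that $\MM(\cF)$ is finitely generated for every functorially finite torsion-free class $\cF$ of $\md\Lambda$. Is $\Lambda$ then $\tau$-tilting finite?
\end{problem}
This is in the spirit of Enomoto's semibrick conjecture \cite[Conjecture 5.12]{mono} and the second brick-Brauer-Thrall conjecture, which we do not settle. See \cite{mp} for their current state.

\appendix
\section{Preliminaries on monoids}
\subsection{Faces}
A monoid $M$ is \emph{reduced} if $x+y=0$ implies $x=y=0$. We denote its group completion by $\gp M$. A \emph{face} is a submonoid $\Phi$ such that $x+y\in\Phi$ implies $x,y\in\Phi$. The quotient $M/\Phi$ is obtained by identifying $x$ and $y$ whenever $x+u=y+u'$ for some $u,u'\in\Phi$. It is reduced.

\subsection{Equality of multiples}
\begin{lemma}\label{absorb}
Let $x,y,z$ be elements of a monoid with $x+z=y+z$. If $z\leq px$ and $z\leq py$, then $nx=ny$ holds for all $n\geq2p$.
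\end{lemma}
\begin{proof}
Since $z\leq px$, we have $px+x=px+y$. By induction, $px+my=(p+m)x$ holds for all $m\geq0$. Symmetrically, $py+mx=(p+m)y$. For $n\geq2p$, we obtain
\[
nx=px+(n-p)y=(py+px)+(n-2p)y=2py+(n-2p)y=ny.\qedhere
\]
\end{proof}

\begin{theorem}[R\'edei \cite{redei}]\label{redei}
Every congruence on a finitely generated commutative monoid is finitely generated. In particular, such a monoid is finitely presented.
\end{theorem}

\begin{lemma}\label{fgroots}
Let $M$ be a finitely generated monoid. There is an integer $N'\geq1$ such that $N'x=N'y$ holds whenever $nx=ny$ holds for some $n\geq1$.
\end{lemma}
\begin{proof}
The pairs $(x,y)$ with $nx=ny$ for some $n\geq1$ form a congruence. By Theorem \ref{redei}, it is generated by finitely many pairs $(x_i,y_i)$, say with $n_ix_i=n_iy_i$. Let $N'$ be a common multiple of the $n_i$. The pairs with $N'x=N'y$ form a congruence which contains all the generators.
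\end{proof}

\end{document}
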